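\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pd}{\partial}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\lsm}{\lesssim}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Almost sure scattering: a short proof]{A short proof of almost sure scattering for the energy-critical NLS with arbitrary regularity in 3D and 4D}
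\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Soffer, and Wu proved that the defocusing energy-critical equation
$$i\pd_tu+\De u=|u|^{\frac4{d-2}}u,\qquad d=3,4,$$
scatters almost surely for the narrowed Wiener randomization of any $f\in H^s_x$, $s\in\R$. We give a short proof of the full theorem, for both dimensions at once. One scalar differential inequality gives the energy bound, and one Lipschitz estimate then produces the solution as a limit of smooth solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the defocusing energy-critical nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
i\pd_tu+\De u=F(u),\qquad u(0)=u_0,
\end{equation}
for $u:\R\times\R^d\to\C$. Throughout,
$$
d\in\{3,4\},\qquad F(u)=|u|^pu,\qquad p=\frac4{d-2},\qquad m=p+2=\frac{2d}{d-2}.
$$
Smooth solutions conserve the mass $\norm{u}_{L^2}^2$ and the energy $\frac12\norm{\nabla u}_{L^2}^2+\frac1m\norm{u}_{L^m}^m$. The scaling
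\begin{equation}\label{eq:scaling}
u(t,x)\mapsto\lambda^{\frac{d-2}2}u(\lambda^2t,\lambda x)
\end{equation}
preserves both the equation and the energy.

Finite energy solutions are global and scatter. After Bourgain's work on radial data \cite{Bou99}, this was proved by Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT08} for $d=3$, and by Ryckman and Visan \cite{RV07} for $d=4$. Below $H^1$ the problem is ill-posed, see \cite{CCT03}.

Bourgain \cite{Bou96} and Burq and Tzvetkov \cite{BT08} showed that one can go below the deterministic threshold by taking random data. For energy-critical equations on $\R^d$, almost sure global existence was obtained in \cite{Poc17,OP16} for the wave equation, and in \cite{OOP19} for NLS with $d=5,6$. Almost sure scattering of large solutions goes back to Dodson, L\"uhrmann, and Mendelson \cite{DLM20}, who coupled the energy to a Morawetz estimate in a bootstrap argument for the 4D wave equation. The 4D NLS was treated in \cite{KMV19,DLM19} for randomized radial data, and by Spitz \cite{Spi21} without symmetry. Marsden \cite{Mar22} treated $d>6$. All of these scattering results need positive regularity.

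Shen, Soffer, and Wu \cite{SSW21} removed every restriction on the regularity when $d=3,4$. Building on an observation of Bringmann \cite{Bri20}, they randomize over cubes that shrink as the frequency grows. Their randomization was later adapted to $\R^3\times\mathbb T$ by Luo \cite{Luo23}, and their scheme of proof was carried over to the Hartree equation by L.~Tao and Zhao \cite{TZ23}. The proof in \cite{SSW21} is the only earlier proof of their theorem that we know of. Our aim is to give a simpler one.

\subsection{Definition of randomization}
Given $s\in\R$, fix a positive integer $a$ with
\begin{equation}\label{eq:a}
a>\max\{3-4s,\,4-2s\}.
\end{equation}
The assumption in \cite{SSW21} is $a>\max\{3-4s,1-2s,10\}$. It implies \eqref{eq:a}, because averaging $a>3-4s$ and $a>10$ gives $a>\frac{13}2-2s$.

For each $N\in\{1,2,4,\dots\}$, tile $[-2N,2N]^d\setminus[-N,N]^d$ by dyadic cubes of side $N^{-a}$. Let $\{Q_j\}$ be a list of all these cubes together with $[-1,1]^d$.

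\begin{defn}[Narrowed Wiener randomization, \cite{SSW21}]\label{defn:rand}
Take $\widetilde\psi_j\in C_0^\infty(\R^d;[0,1])$ equal to $1$ on $Q_j$ and to $0$ outside the concentric double $2Q_j$. Put $\psi_j=\widetilde\psi_j/\sum_k\widetilde\psi_k$, and let $\square_j$ be the Fourier multiplier with symbol $\psi_j$. Let $g_j$ be independent, mean-zero, complex Gaussian variables with bounded variances on a probability space $\Omega$. The randomization of $f$ is
$$f^\om=\sum_jg_j(\om)\,\square_jf.$$
\end{defn}

In \cite{SSW21}, the independence and the bound on the variances appear as the hypotheses of the large deviation estimate.

\subsection{Main result}

\begin{thm}[Global well-posedness and scattering]\label{thm:main}
Let $d\in\{3,4\}$, $s\in\R$, and $f\in H^s(\R^d)$, and let $f^\om$ be as in Definition \ref{defn:rand}. For almost every $\om$, equation \eqref{eq:nls} with $u_0=f^\om$ has a global solution $u$ with
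$$u-e^{it\De}f^\om\in C(\R;H^1(\R^d)),$$
and there are $u_\pm\in H^1(\R^d)$ such that
$$\lim_{t\to\pm\infty}\norm{u(t)-e^{it\De}f^\om-e^{it\De}u_\pm}_{H^1}=0.$$
\end{thm}

This is the main theorem of \cite{SSW21}, with a slightly larger range of $a$. No result of \cite{SSW21} is used in the proof. Besides textbook inequalities, we quote only the Strichartz estimates and the deterministic $H^1$ theory of \cite{CKSTT08,RV07}. Both are also inputs to the original proof.

\subsection{Sketch of the proof}
Write $u=v+w$, where $v$ is the free evolution of the high frequencies of the data. We keep the following ideas of \cite{SSW21}: to use this high-low decomposition, which originates in \cite{Bou98,CO12}; to place $\De v$ in $L^2_tL^\infty_x$; and to control the energy increment through the interaction Morawetz action of $w$, with the derivatives in the error terms moved onto $v$. The simplification has three parts.

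$\bullet$ \textit{One Lyapunov function.} In \cite{SSW21}, the mass, the energy, and a space-time Morawetz norm are estimated separately and then closed by a bootstrap, once for each dimension. We instead rescale the cutoff frequency to $1$, which allows us to merge the mass and the energy into one quantity $\E$. With $\M$ the interaction Morawetz action of $w$, the function
$$\Phi=3\E^2-\M$$
is comparable to $\E^2$. We show that at every time
$$
\Phi'\lsm\big(\norm{v}_{W^{2,\infty}}^2+\norm{v}_{W^{2,m}}^m\big)\Phi^{3/2}.
$$
One integration bounds the energy. The computation is short because $F(u)$ is never split into $F(w)$ and a remainder. As a result, the errors in the mass, energy, and Morawetz identities are all dominated by the same integral. No space-time norm of $w$ appears in this step, and neither does a Gagliardo--Nirenberg inequality of negative order.

The closest device we know of is the ``energy modified by virial'' of Lafontaine and Shakarov \cite{LS26}, who subtract a one-particle Morawetz action from the energy of a damped NLS.

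$\bullet$ \textit{One Lipschitz estimate.} We work with the solutions that have frequency-truncated data, which are already known to be smooth and global. (Regularized solutions are also used for energy estimates in \cite{OP16,Mar22}.) There is then nothing to construct or to continue in time, and it is enough to compare two given solutions. A single Lipschitz estimate, with no smallness hypothesis, gives a uniform scattering norm and then shows that the approximations converge on all of $\R$. It replaces the local theory for the forced equation, both perturbation lemmas, and the continuation argument of \cite{SSW21}. Comparing with the unforced flow on intervals where the perturbation is small is an idea from \cite{TVZ07}, brought to random data in \cite{Poc17,BOP15,KMV19}.

$\bullet$ \textit{One first moment.} Probability enters only through a bound on an expectation for each dyadic piece of the data. The cutoff is chosen after $\om$ is fixed. Thus we need no tail estimates, no decomposition of $\Omega$, and no random $L^\infty_t$ estimates.

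\subsection{Organization of the paper}
Section \ref{sec:pre} fixes the notation and states the quoted results. Section \ref{sec:str} contains the probabilistic estimate. The rest of the proof is deterministic and occupies Section \ref{sec:gwp}.

\section{Preliminary}\label{sec:pre}

\subsection{Notation}
We write $A\lsm B$ for $A\le CB$, and use subscripts to stress what $C$ depends on. We take $\norm{g}_{H^1}^2=\norm{g}_{L^2}^2+\norm{\nabla g}_{L^2}^2$ and $H^\infty=\bigcap_kH^k$. Evolution equations are understood in Duhamel form.

The letters $N,N_0,n$ denote elements of $\{1,2,4,\dots\}$. Let $P_{\le N}$ have symbol $\phi(\xi/N)$, where $\phi$ is smooth, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Put $P_{>N}=1-P_{\le N}$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$.

On $I\times\R^d$, with $I$ an interval, we use
\begin{gather*}
X(I)=L^{2p}_t\big(L^{2p}_x\cap L^{dp}_x\big),\qquad Z(I)=L^2_tL^\infty_x\cap L^m_{t,x}\cap X(I),\\
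\norm{v}_{Y(I)}=\sum_{|\alpha|\le2}\norm{\pd_x^\alpha v}_{Z(I)}.
\end{gather*}
For $2\le q,r\le\infty$, let $\gamma(q,r)=\frac d2-\frac2q-\frac dr$, and call $(q,r)$ admissible if $\gamma(q,r)=0$. On the four pairs that define $Z$, the values of $\gamma$ are
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
(q,r)&(2,\infty)&(m,m)&(2p,2p)&(2p,dp)\\ \hline
d=3&1/2&2/3&7/8&1\\
d=4&1&1/2&1/2&1
\end{array}
\end{equation}
All of them lie in $[\frac12,1]$. Finally, nonlinear terms are measured by
$$\norm{G}_{\NN(I)}=\big\||G|+|\nabla G|\big\|_{L^2_tL^{m'}_x+L^1_tL^2_x},\qquad \frac1{m'}=\frac12+\frac1d.$$

\subsection{Useful lemmas}
We use Hardy's inequality $\norm{|x|^{-1}g}_{L^2}\lsm\norm{\nabla g}_{L^2}$ and the following three results.

\begin{lem}[Bernstein's inequalities]\label{lem:bern}
Let $1\le r_0\le r\le\infty$. If $\widehat g$ is supported in a cube of side $\delta$, with any center, then $\norm{g}_{L^r}\lsm\delta^{\frac d{r_0}-\frac dr}\norm{g}_{L^{r_0}}$. For general $g$,
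$$
\norm{P_{\le N}g}_{L^r}\lsm\norm{g}_{L^r},\quad
\norm{\pd^\alpha P_Ng}_{L^r}\lsm N^{|\alpha|}\norm{P_Ng}_{L^r},\quad
\norm{P_{>N}g}_{L^r}\lsm N^{-1}\norm{\nabla g}_{L^r}.
$$
\end{lem}

\begin{lem}[Strichartz estimate, \cite{KT98}]\label{lem:str}
If $i\pd_tz+\De z=G$ on $I$, $t_0\in I$, and $(q,r)$ is admissible, then
$$\norm{z}_{L^q_tL^r_x}\lsm\norm{z(t_0)}_{L^2}+\norm{G}_{L^2_tL^{m'}_x+L^1_tL^2_x}.$$
\end{lem}

If $(2p,r_0)$ is admissible, then $W^{1,r_0}\subset L^{2p}\cap L^{dp}$ by Sobolev embedding and \eqref{eq:table}. Applying the lemma to $z$ and $\nabla z$ therefore gives
\begin{equation}\label{eq:str}
\norm{z}_{L^\infty_tH^1_x\cap X(I)}\lsm\norm{z(t_0)}_{H^1}+\norm{G}_{\NN(I)}.
\end{equation}

\begin{lem}[Deterministic theory, \cite{CKSTT08,RV07}]\label{lem:det}
For every $K>0$ there is $\Lambda(K)<\infty$ with the following property. If $\norm{u_0}_{H^1}\le K$, then \eqref{eq:nls} has a global solution $z\in C(\R;H^1)$ with
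$$\norm{z}_{L^\infty_tH^1_x}+\norm{z}_{X(\R)}\le\Lambda(K).$$
If $u_0\in H^\infty$, then $z\in C^\infty(\R;H^\infty)$.
\end{lem}

This is the main theorem of those papers together with their persistence of regularity statements. See \cite[Theorem 1.1, Corollary 1.2, Lemma 3.12]{CKSTT08} and \cite[Theorem 1.1, Sections 3 and 8]{RV07}. They bound $z$ and $\nabla z$ in all admissible norms, which controls $X$ by the embedding above.

\subsection{Probabilistic theory}
The only probabilistic tool is the following standard form of Khintchine's inequality, compare \cite{BT08}.

\begin{lem}\label{lem:khin}
For $2\le q,r<\infty$ and finitely many functions $h_j$,
$$\EE\Big\|\sum_jg_jh_j\Big\|_{L^q_tL^r_x}\lsm_{q,r}\Big(\sum_j\norm{h_j}_{L^q_tL^r_x}^2\Big)^{1/2}.$$
The same holds with $L^r_x$ in place of $L^q_tL^r_x$.
\end{lem}

\begin{proof}
Let $k=\max\{q,r\}$. For scalars $c_j$, the sum $\sum c_jg_j$ is a centered Gaussian of variance $\lsm\sum|c_j|^2$, so its $L^k_\om$ norm is $\lsm_k\norm{c_j}_{\ell^2_j}$. Using Minkowski's inequality before and after this bound,
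\[
\Big\|\sum g_jh_j\Big\|_{L^k_\om L^q_tL^r_x}\le\Big\|\sum g_jh_j\Big\|_{L^q_tL^r_xL^k_\om}\lsm\norm{h_j}_{L^q_tL^r_x\ell^2_j}\le\norm{h_j}_{\ell^2_jL^q_tL^r_x}.\qedhere
\]
\end{proof}

\section{Almost sure Strichartz estimates}\label{sec:str}

By \eqref{eq:a}, we can fix $\sigma$ with
\begin{equation}\label{eq:sigma}
\max\Big\{2,\frac32-s\Big\}<\sigma<s+\frac a2.
\end{equation}

\begin{lem}\label{lem:random}
Let $f\in H^s$. For almost every $\om$, we have $f^\om\in H^s\cap L^m$ and
\begin{equation}\label{eq:random}
\norm{e^{it\De}P_Nf^\om}_{Z(\R)}\lsm_\om N^{-\sigma}\quad\text{for all }N.
\end{equation}
\end{lem}

\begin{proof}
Constants in this proof may depend on $f$, $s$, $a$, and the bound on the variances. Since $\sum\psi_j^2\le(\sum\psi_j)^2=1$, we have
$$\EE\norm{f^\om}_{H^s}^2\lsm\norm{f}_{H^s}^2,\qquad \sum_j\norm{\square_jP_Nf}_{L^2}^2\le\norm{P_Nf}_{L^2}^2\lsm N^{-2s}.$$
In particular, $f^\om\in H^s$ almost surely.

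For fixed $N$, only finitely many of the functions $\square_jP_Nf$ are nonzero, and each has Fourier support in a cube of side $\lsm N^{-a}$. Let $2\le q,r<\infty$ with $\gamma(q,r)\ge0$, and choose $r_0\le r$ so that $(q,r_0)$ is admissible. Then $\frac d{r_0}-\frac dr=\gamma(q,r)$, so Lemmas \ref{lem:bern} and \ref{lem:str} give
$$\norm{e^{it\De}\square_jP_Nf}_{L^q_tL^r_x}\lsm N^{-a\gamma(q,r)}\norm{\square_jP_Nf}_{L^2}.$$
Lemma \ref{lem:bern} also gives $\norm{\square_jP_Nf}_{L^m}\lsm N^{-a}\norm{\square_jP_Nf}_{L^2}$. By Lemma \ref{lem:khin},
$$
\EE\norm{e^{it\De}P_Nf^\om}_{L^q_tL^r_x}\lsm N^{-s-a\gamma(q,r)},\qquad \EE\norm{P_Nf^\om}_{L^m}\lsm N^{-s-a}.
$$
For the pair $(2,\infty)$, take $r$ large and apply Lemma \ref{lem:bern} at scale $N$:
$$
\EE\norm{e^{it\De}P_Nf^\om}_{L^2_tL^\infty_x}\lsm N^{\frac dr}\,\EE\norm{e^{it\De}P_Nf^\om}_{L^2_tL^r_x}\lsm_r N^{-s-a\gamma(2,\infty)+(a+1)\frac dr}.
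$$
Every entry of \eqref{eq:table} is at least $\frac12$, and $\sigma<s+\frac a2$. Hence
$$\EE\sum_NN^\sigma\big(\norm{e^{it\De}P_Nf^\om}_{Z(\R)}+\norm{P_Nf^\om}_{L^m}\big)<\infty.$$
The sum is therefore finite almost surely, which proves the lemma.
\end{proof}

\section{Global well-posedness and scattering in 3D and 4D cases}\label{sec:gwp}

\subsection{Reduction to the deterministic problem}
Let $u_0=v_0+w_0$ and $v=e^{it\De}v_0$. Then $u=v+w$ solves \eqref{eq:nls} exactly when
\begin{equation}\label{eq:w}
i\pd_tw+\De w=F(v+w)
\end{equation}
and $w(0)=w_0$.

\begin{prop}\label{prop:det}
There is $c_0=c_0(d)>0$ with the following property. Let $w_0\in H^1$, and let $v_0\in H^s\cap L^m$ for some $s\in\R$. Suppose that $v=e^{it\De}v_0$ satisfies
\begin{equation}\label{eq:small}
\big(1+\norm{w_0}_{H^1}^2+\norm{v_0+w_0}_{L^m}^m\big)\norm{v}_{Y(\R)}^2\le c_0.
\end{equation}
Then \eqref{eq:w} has a solution $w\in C(\R;H^1)\cap X(\R)$ with $w(0)=w_0$, and $e^{-it\De}w(t)$ converges in $H^1$ as $t\to\pm\infty$.
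\end{prop}

The proposition is proved in Sections \ref{sec:mor}--\ref{sec:proof}. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\om$ as in Lemma \ref{lem:random}. Constants may depend on $\om$, but not on the cutoff $N_0$ chosen below. The dilation $Tg(x)=N_0^{-(d-2)/2}g(x/N_0)$ satisfies
\begin{gather*}
\norm{Tg}_{L^2}=N_0\norm{g}_{L^2},\qquad\norm{Tg}_{L^m}=\norm{g}_{L^m},\\
\norm{e^{it\De}Tg}_{L^q_tL^r_x}=N_0^{1-\gamma(q,r)}\norm{e^{it\De}g}_{L^q_tL^r_x}.
\end{gather*}
Set
$$w_0=TP_{\le N_0}f^\om,\qquad v_0=TP_{>N_0}f^\om,\qquad s_0=\min\{s,0\}.$$
Since $\widehat{w_0}$ is supported in $|\xi|\le2$,
$$\norm{w_0}_{H^1}\lsm N_0\norm{P_{\le N_0}f^\om}_{L^2}\lsm N_0^{1-s_0},\qquad\norm{v_0+w_0}_{L^m}=\norm{f^\om}_{L^m}\lsm1.$$
The function $TP_Nf^\om$ has frequencies $\lsm N/N_0$. By \eqref{eq:table}, \eqref{eq:random}, and $\sigma>2$,
$$\norm{v}_{Y(\R)}\lsm\sum_{N>N_0}(N/N_0)^2N_0^{1/2}N^{-\sigma}\lsm N_0^{\frac12-\sigma}.$$
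Thus the left side of \eqref{eq:small} is $\lsm N_0^{3-2s_0-2\sigma}$. The exponent is negative by \eqref{eq:sigma}, so \eqref{eq:small} holds for large $N_0$.

Let $w$ be given by Proposition \ref{prop:det}. Then $v+w$ solves \eqref{eq:nls} with data $Tf^\om$. By \eqref{eq:scaling}, $u(t)=T^{-1}(v+w)(N_0^2t)$ solves \eqref{eq:nls} with data $f^\om$, and
$$e^{-it\De}u(t)-f^\om=T^{-1}\big(e^{-iN_0^2t\De}w(N_0^2t)-w_0\big).$$
As $T^{-1}$ is bounded on $H^1$, the right side belongs to $C(\R;H^1)$ and has limits $u_\pm$ in $H^1$ as $t\to\pm\infty$.
\end{proof}

\subsection{Modified interaction Morawetz}\label{sec:mor}
In this subsection and the next, $u\in C^\infty(\R;H^\infty)$ solves \eqref{eq:nls}, $v=e^{it\De}v_0$ with $v_0\in H^\infty$, and $w=u-v$. All constants depend only on $d$. Write
$$\rho=|w|^2,\qquad J=\im(\bar w\nabla w),\qquad b(x)=\frac x{|x|},\qquad V=|v|+|\nabla v|+|\De v|,$$
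and define
\begin{align*}
\E(t)&=1+\frac12\norm{w}_{H^1}^2+\frac1m\norm{u}_{L^m}^m,&\M(t)&=\int(b*\rho)\cdot J\dx,\\
\Theta(t)&=\big\||\nabla|^{\frac{3-d}2}\rho\big\|_{L^2},&D(t)&=\int|u|^{p+1}V\dx.
\end{align*}
As in \cite{SSW21}, the potential term in $\E$ is that of $u$ and not of $w$; see also \cite{KMV19,OOP19}. The functional $\M$ is the interaction Morawetz action of \cite{CKSTT04}. The next lemma is the usual computation for it (compare \cite[Section 5]{TVZ07}), arranged so that $D$ is the only error term.

\begin{lem}\label{lem:mor}
There are $c,C>0$ such that, at every time,
$$|\E'|\le D,\qquad\M'\ge c\,\Theta^2-C\E D.$$
\end{lem}

\begin{proof}
Put $G=F(u)$, so that $i\pd_tw+\De w=G$. Summing over repeated indices, we have the local mass and momentum laws
\begin{align*}
\pd_t\rho&=-2\nabla\cdot J+2\im(G\bar w),\\
\pd_tJ_k&=\tfrac12\pd_k\De\rho-2\pd_l\re(\pd_k\bar w\,\pd_lw)+2\re(G\pd_k\bar w)-\pd_k\re(G\bar w).
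\end{align*}
Substitute $w=u-v$ in the terms containing $G$. Since $G\bar u=|u|^m$, $\re(G\pd_k\bar u)=\frac1m\pd_k|u|^m$, and $1-\frac2m=\frac2d$, this gives
\begin{align}
\pd_t\rho&=-2\nabla\cdot J-2\im(G\bar v),\label{eq:rho}\\
\pd_tJ_k&=\pd_k\big(\tfrac12\De\rho-\tfrac2d|u|^m+\re(G\bar v)\big)-2\pd_l\re(\pd_k\bar w\,\pd_lw)-2\re(G\pd_k\bar v).\label{eq:J}
\end{align}

By \eqref{eq:rho}, $G-\De w=i\pd_tw$, and $\pd_tv=i\De v$,
\begin{align*}
\E'&=-\im\int G\bar v\dx+\re\int(G-\De w)\pd_t\bar w\dx+\re\int G\,\pd_t\bar v\dx\\
&=\im\int G\,(\De\bar v-\bar v)\dx.
\end{align*}
Hence $|\E'|\le D$.

We turn to $\M$. The matrix $B_{kl}=\pd_lb_k=(\delta_{kl}-b_kb_l)/|x|$ is even in $x$, symmetric, and positive semidefinite. Let
$$U=\nabla\cdot(b*\rho)=(d-1)|x|^{-1}*\rho\ge0.$$
The densities in \eqref{eq:rho} and \eqref{eq:J} lie in $L^1\cap L^\infty$ with all their derivatives, while $b\in L^\infty$ and $B\in L^1+L^\infty$. So we may differentiate $\M$ and integrate by parts:
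\begin{subequations}
\begin{align}
\M'={}&-\frac12\int U\De\rho\dx+\frac2d\int U|u|^m\dx\label{eq:Ma}\\
&+2\iint B_{kl}(x-y)\big[\rho(y)\re(\pd_k\bar w\,\pd_lw)(x)-J_k(x)J_l(y)\big]\dx\dy\label{eq:Mb}\\
&-\int\Big[U\re(G\bar v)+2(b*\rho)\cdot\re(G\nabla\bar v)+2\big(b*\im(G\bar v)\big)\cdot J\Big]\dx.\label{eq:Mc}
\end{align}
\end{subequations}
The Fourier transform of $|x|^{-1}$ is a positive multiple of $|\xi|^{1-d}$. Thus the first term of \eqref{eq:Ma} equals $c\,\Theta^2$ with $c>0$. The second is nonnegative.

For \eqref{eq:Mb}, let $A=B(x-y)^{1/2}$. Since $|AJ|\le|w||A\nabla w|$,
$$AJ(x)\cdot AJ(y)\le\tfrac12\rho(y)|A\nabla w(x)|^2+\tfrac12\rho(x)|A\nabla w(y)|^2.$$
The two terms on the right have the same double integral, so \eqref{eq:Mb} is nonnegative.

Finally, the Cauchy--Schwarz and Hardy inequalities give
$$\norm{U}_{L^\infty}+\norm{b*\rho}_{L^\infty}+\norm{J}_{L^1}\lsm\norm{w}_{H^1}^2\lsm\E,$$
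and $\norm{b*\im(G\bar v)}_{L^\infty}\le D$. Therefore \eqref{eq:Mc} is at most $C\E D$ in absolute value.
\end{proof}

\subsection{Almost conservation law}

\begin{prop}\label{prop:energy}
There is $c_1=c_1(d)\in(0,1]$ such that, in the setting of Section \ref{sec:mor}, the condition $\E(0)\norm{v}_{Y(\R)}^2\le c_1$ implies
$$\sup_{t\in\R}\E(t)\le3\E(0).$$
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:D}
D\lsm\norm{V}_{L^\infty}\Theta\,\E^{1/2}+\norm{V}_{L^m}^m.
\end{equation}
The region where $|u|\le2|v|$ contributes $\lsm\norm{V}_{L^m}^m$ to $D$. On its complement, $|u|$ and $|w|$ are comparable. So the integral of $|u|^{p+1}$ over the complement is bounded by a constant times
\begin{align*}
\int\rho\,|u|^3\dx&\le\norm{\rho}_{L^2}\norm{u}_{L^6}^3\lsm\Theta\,\E^{1/2}&&\text{if }d=3,\\
\int\rho\,|w|\dx&\le\big\||\nabla|^{-\frac12}\rho\big\|_{L^2}\big\||w|\big\|_{H^1}\lsm\Theta\,\E^{1/2}&&\text{if }d=4.
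\end{align*}
The second line uses Plancherel's theorem and $|\nabla|w||\le|\nabla w|$. This proves \eqref{eq:D}.

Now $|\M|\le\norm{w}_{L^2}^3\norm{\nabla w}_{L^2}\le2\E^2$, so the function $\Phi=3\E^2-\M$ satisfies
$$1\le\E^2\le\Phi\le5\E^2.$$
By Lemma \ref{lem:mor}, \eqref{eq:D}, and Young's inequality,
\begin{align*}
\Phi'\le-c\,\Theta^2+C\E D&\le-c\,\Theta^2+C\norm{V}_{L^\infty}\Theta\,\E^{3/2}+C\norm{V}_{L^m}^m\E\\
&\le C\big(\norm{V}_{L^\infty}^2+\norm{V}_{L^m}^m\big)\Phi^{3/2}.
\end{align*}
Since $\norm{v}_{Y(\R)}\le1$, the coefficient of $\Phi^{3/2}$ has time integral $\lsm\norm{v}_{Y(\R)}^2$. Hence, for $t\ge0$ and $c_1$ small,
$$
\frac1{\E(t)}\ge\Phi(t)^{-1/2}\ge\Phi(0)^{-1/2}-C\norm{v}_{Y(\R)}^2\ge\Big(\frac1{\sqrt5}-Cc_1\Big)\frac1{\E(0)}\ge\frac1{3\E(0)}.
$$
For $t\le0$, apply this to $\bar u(-t)$ and $\bar v(-t)$.
\end{proof}

\subsection{Perturbations}
The following norm accommodates both $w$ and $v$:
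$$\norm{u}_{S(I)}=\norm{u}_{X(I)}+\big\||u|+|\nabla u|\big\|_{L^\infty_tL^2_x+L^2_tL^\infty_x}.$$
Indeed,
\begin{equation}\label{eq:S}
\norm{w}_{S(I)}\lsm\norm{w}_{L^\infty_tH^1_x\cap X(I)},\qquad
\norm{v}_{S(I)}\lsm\norm{v}_{Z(I)}+\norm{\nabla v}_{Z(I)}\lsm\norm{v}_{Y(I)}.
\end{equation}

Since $F$ is a homogeneous polynomial of degree $p+1$ in $(u,\bar u)$, we have, with $h=|u_1|+|u_2|$,
\begin{align*}
|F(u_1)-F(u_2)|&\lsm|u_1-u_2|\,h^p,\\
|\nabla(F(u_1)-F(u_2))|&\lsm|\nabla(u_1-u_2)|\,h^p+|\nabla u_2|\,|u_1-u_2|\,h^{p-1}.
\end{align*}
By H\"older's inequality, a product of $p$ functions in $X$ lies in $L^2_t(L^2_x\cap L^d_x)$. Multiplication by such a product maps $L^\infty_tL^2_x$ to $L^2_tL^{m'}_x$, and $L^2_tL^\infty_x$ to $L^1_tL^2_x$. Thus, on any interval,
\begin{equation}\label{eq:nonlin}
\norm{F(u_1)-F(u_2)}_{\NN}\lsm\big(\norm{u_1}_S+\norm{u_2}_S\big)\big(\norm{u_1}_X+\norm{u_2}_X\big)^{p-1}\norm{u_1-u_2}_S.
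\end{equation}

\begin{lem}[Lipschitz estimate]\label{lem:lip}
For $j=1,2$, let $w_j\in C(I;H^1)$ solve $i\pd_tw_j+\De w_j=F(v_j+w_j)$, and suppose that
$$\norm{w_j}_{L^\infty_tH^1_x\cap X(I)}+\norm{v_j}_{S(I)}\le K.$$
Then, for any $t_0\in I$,
$$\norm{w_1-w_2}_{L^\infty_tH^1_x\cap X(I)}\lsm_K\norm{w_1(t_0)-w_2(t_0)}_{H^1}+\norm{v_1-v_2}_{S(I)}.$$
\end{lem}

\begin{proof}
Let $u_j=v_j+w_j$ and $\zeta=w_1-w_2$. Given $\eta>0$, cut $I$ at $t_0$ and at $O_{K,\eta}(1)$ further points so that $\norm{u_1}_{X(I')}+\norm{u_2}_{X(I')}\le\eta$ on each piece $I'$. For $t'\in I'$, the estimates \eqref{eq:str}, \eqref{eq:S}, and \eqref{eq:nonlin} give
$$
\norm{\zeta}_{L^\infty_tH^1_x\cap X(I')}\le C\norm{\zeta(t')}_{H^1}+CK\eta^{p-1}\big(\norm{\zeta}_{L^\infty_tH^1_x\cap X(I')}+\norm{v_1-v_2}_{S(I)}\big).
$$
Choose $\eta$ with $CK\eta^{p-1}=\frac12$. The norm of $\zeta$ is finite by hypothesis, so it can be absorbed on the left. Applying the resulting bound to consecutive pieces, moving away from $t_0$, proves the lemma.
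\end{proof}

\subsection{Proof of Proposition \ref{prop:det}}\label{sec:proof}
Let $u_n\in C^\infty(\R;H^\infty)$ be the solution of \eqref{eq:nls} with data $P_{\le n}(v_0+w_0)$, given by Lemma \ref{lem:det}. Put $v_n=P_{\le n}v$ and $w_n=u_n-v_n$. Then $w_n\in X(\R)$, $w_n(0)=P_{\le n}w_0$, and $w_n$ solves \eqref{eq:w} with $v_n$ in place of $v$.

\medskip
\textbf{Proof of uniform bounds.} The operators $P_{\le n}$ are uniformly bounded on $H^1$, $L^m$, and $Y(\R)$. If $c_0$ is small, \eqref{eq:small} therefore allows us to apply Proposition \ref{prop:energy} to every pair $(u_n,v_n)$. In particular, $\norm{v_n}_{Y(\R)}\le1$, and there is $K>0$ such that
$$\norm{w_n}_{L^\infty_tH^1_x(\R\times\R^d)}\le K\quad\text{for all }n.$$

Let $\Lambda=\Lambda(K)$ be as in Lemma \ref{lem:det}. Consider any interval $I=[t_0,t_1]$ with
\begin{equation}\label{eq:interval}
\norm{w_n}_{X(I)}=\Lambda+1.
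\end{equation}
Let $z$ solve $i\pd_tz+\De z=F(z)$ with $z(t_0)=w_n(t_0)$, so that $\norm{z}_{L^\infty_tH^1_x}+\norm{z}_{X(\R)}\le\Lambda$. Lemma \ref{lem:lip}, applied on $I$ to the pairs $(w_n,v_n)$ and $(z,0)$, gives
$$1\le\norm{w_n-z}_{X(I)}\lsm_K\norm{v_n}_{Y(I)}.$$
All time exponents in $Y$ are at most $2p$. Hence, for non-overlapping intervals $I_k$,
$$\sum_k\norm{v_n}_{Y(I_k)}^{2p}\lsm\norm{v_n}_{Y(\R)}^{2p}\le1.$$
So at most $O_K(1)$ non-overlapping intervals can satisfy \eqref{eq:interval}. Since $\norm{w_n}_{X(I)}^{2p}$ is the integral over $I$ of an integrable function of $t$, it follows that
$$\sup_n\norm{w_n}_{X(\R)}\lsm_K1.$$

\medskip
\textbf{Proof of global existence.} We have $w_n(0)\to w_0$ in $H^1$. By \eqref{eq:S} and Lemma \ref{lem:bern},
$$\norm{v-v_n}_{S(\R)}\lsm n^{-1}\norm{v}_{Y(\R)}\to0.$$
Because of the uniform bounds, Lemma \ref{lem:lip} applies on $\R$ to any two of the pairs $(w_n,v_n)$, with a constant independent of the pairs. Thus $(w_n)$ is Cauchy in $L^\infty_tH^1_x\cap X(\R)$. Its limit $w$ belongs to $C(\R;H^1)$ and satisfies $w(0)=w_0$. Moreover, $u_n\to u:=v+w$ in $S(\R)$, so $F(u_n)\to F(u)$ in $\NN(\R)$ by \eqref{eq:nonlin}. By \eqref{eq:str}, we may pass to the limit in Duhamel's formula, and $w$ solves \eqref{eq:w}.

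\medskip
\textbf{Proof of scattering.} For $t<t'$, use \eqref{eq:str}, and then \eqref{eq:nonlin} with $u_2=0$:
$$
\norm{e^{-it'\De}w(t')-e^{-it\De}w(t)}_{H^1}\lsm\norm{F(u)}_{\NN([t,t'])}\lsm\norm{u}_{S(\R)}^2\norm{u}_{X([t,t'])}^{p-1}.
$$
Since $u\in X(\R)$, the right side tends to $0$ as $t,t'\to+\infty$ and as $t,t'\to-\infty$. This proves Proposition \ref{prop:det}, and with it Theorem \ref{thm:main}.\qed

\medskip
Lemma \ref{lem:lip} with $v_1=v_2=e^{it\De}f^\om$ also shows that the solution in Theorem \ref{thm:main} is unique among those for which $u-e^{it\De}f^\om\in C(I;H^1)\cap X(I)$ on every compact interval $I$.

\end{document}
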